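\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Weak*, pointwise and Ces\`aro convergence of\\ $\BV$ functions in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 28A20.
\hfill \break {\it Keywords\,}: metric measure space, bounded variation, defect measure,
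pointwise convergence, Koml\'os theorem, codimension one Hausdorff measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sequences $u_i\to u$ that are locally bounded in $\BV$, in a complete metric space with a doubling measure and a Poincar\'e inequality. In terms of the defect measure of the variations, we characterize the Borel sets in which a subsequence is guaranteed to converge $\cH$-almost everywhere. With no assumption on the defect, we show that there is a subsequence whose Ces\`aro means converge $\cH$-almost everywhere, and that the limit equals $\widetilde u$ outside a set of $\sigma$-finite $\cH$-measure.
\end{abstract}

\section{Introduction}

Let $\Om$ be an open subset of a complete metric space that carries a doubling measure and a $(1,1)$-Poincar\'e inequality, and let $\cH$ be the codimension one Hausdorff measure; the notation is explained in Section \ref{sec:prelim}. Lahti \cite[Theorem 3.2]{L1} proved that if $u_i\to u$ strictly in $\BV(\Om)$, then a subsequence satisfies
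\begin{equation}\label{eq:conv}
u^{\wedge}(x)\le\liminf_{i\to\infty}u_i^{\wedge}(x)\le\limsup_{i\to\infty}u_i^{\vee}(x)\le u^{\vee}(x)
\end{equation}
for $\cH$-almost every $x\in\Om$. Outside the jump set this says that $\widetilde u_i(x)\to\widetilde u(x)$. Compactness arguments, however, only give weak* convergence. For that case Beck and Lahti \cite[Theorems 1.1 and 1.2]{BL} showed in $\R^n$ that a subsequence converges outside a set of Hausdorff dimension at most $n-1$, and almost everywhere with respect to the diffuse part of the variation of any given $\BV$ function.

In this paper we measure the failure of strict convergence by the \emph{defect measure} $\delta$, which is the weak* limit of the measures $\Vert Du_i\Vert$ minus $\Vert Du\Vert$. Theorem \ref{thm:sets} determines, for every $\delta$, the Borel sets $A$ in which some subsequence must satisfy \eqref{eq:conv} $\cH$-almost everywhere. If points are $\cH$-negligible, as in $\R^n$ with $n\ge2$, these are exactly the sets that can be covered by an $\cH$-negligible set and countably many compact $\delta$-negligible sets. In particular, the hypothesis $\delta=0$ of \cite{L1} can be weakened to the condition that $\delta$ is concentrated on an $\cH$-negligible set, and in such spaces it can be weakened no further.

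In general, every subsequence may fail to converge on a set of non-$\sigma$-finite $\cH$-measure, so Helly's selection theorem has no literal analog in higher dimensions. We show that it does have an analog for arithmetic means. By Corollary \ref{cor:Helly}, \emph{every bounded sequence in $\BV$ has a subsequence whose Ces\`aro means converge $\cH$-almost everywhere}, and the limit is $\widetilde u$ outside a set of $\sigma$-finite $\cH$-measure. This follows from Theorem \ref{thm:Cesaro}, which bounds the mean error at $\cH$-almost every point by the density of $\delta$ at that point. The bound is optimal up to a constant factor, which we do not determine. Both theorems of \cite{BL} are contained in Corollary \ref{cor:BL}. To our knowledge, Theorems \ref{thm:sets} and \ref{thm:Cesaro} are new also in $\R^n$.

We first reduce to the case $u=0$ by truncating $u_i$ between two Sobolev functions, and then apply the boxing inequality \cite{KKST}. That a loss of variation pays for pointwise errors is familiar from semicontinuity theorems for functionals with measure data, see \cite{Sc,FS}. The truncation and second moment arguments for the means come from Koml\'os \cite{Ko}. His theorem needs a $\sigma$-finite measure, and our additional step is to transfer such estimates from $\delta$ to $\cH$. The sequences proving optimality are constructed in the last section.

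\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the tools that we use.

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel regular measure with $0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty$ for all open balls. Closed bounded sets are then compact. We assume the $(1,1)$-Poincar\'e inequality
\[
\int_{B}|v-v_B|\,d\mu\le C_P\,r\int_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $v\in L^1_{\loc}(X)$ and all upper gradients $g$ of $v$. Here $v_B$ is the mean of $v$ in $B$, and $\lambda B:=B(x,\lambda r)$ with $\lambda\ge 1$. The letters $C,C_1,C_2$ and $c$ denote positive constants depending only on $C_d,C_P,\lambda$. We fix an open set $\Om\subset X$ and a point $x_0\in X$, and exhaust $\Om$ by the compact sets
\[
Q_j:=\{x\in X:\ d(x,x_0)\le j,\ \dist(x,X\setminus\Om)\ge 5/j\}.
\]
Radon measures on $\Om$ are nonnegative and finite on compact sets.

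For $R>0$ and $A\subset X$, let $\cH_R(A)$ be the infimum of the sums $\sum_l\mu(B(x_l,r_l))/r_l$ over finite or countable covers of $A$ by balls with $r_l\le R$. Then $\cH(A):=\lim_{R\to0}\cH_R(A)$. The set functions $\cH_R$ and $\cH$ have the same negligible sets, see \cite[Lemma 3.1]{L1}. For $h\ge0$ we write
\[
\int_A h\,d\cH_R:=\int_0^\infty\cH_R(A\cap\{h>t\})\,dt.
\]

We denote by $N^{1,1}$ the Newton-Sobolev space and by $g_v$ the minimal $1$-weak upper gradient of $v$; see \cite{BB}. We have $g_v=g_w$ $\mu$-almost everywhere in $\{v=w\}$. For open $U$, the total variation $\Vert Dv\Vert(U)$ is the infimum of $\liminf_j\int_U g_{v_j}\,d\mu$ over locally Lipschitz $v_j\to v$ in $L^1_{\loc}(U)$. It is lower semicontinuous under this convergence, and for $v\in\BV_{\loc}(\Om)$ it extends to a Radon measure on $\Om$, see \cite{M}. By the density of locally Lipschitz functions \cite[Theorem 5.47]{BB}, we have $\Vert Dv\Vert\le g_v\,\mu$ for $v\in N^{1,1}_{\loc}(\Om)$. The perimeter is $P(E,\cdot):=\Vert D\chi_E\Vert$. From \cite{M} we need the coarea formula $\Vert Dv\Vert(U)=\int_\R P(\{v>t\},U)\,dt$ and the inequality
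\begin{equation}\label{eq:lattice}
P(E\cup F,X)+P(E\cap F,X)\le P(E,X)+P(F,X).
\end{equation}
The Poincar\'e inequality gives, for $B=B(x,r)$,
\begin{equation}\label{eq:isop}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Cr\,P(E,\lambda B).
\end{equation}
Let $I_E$ and $O_E$ be the sets of points where $E$ has density $1$ and $0$, respectively, and let $\partial^*E:=X\setminus(I_E\cup O_E)$. By \cite[Theorem 5.3]{A},
\begin{equation}\label{eq:bdry}
\cH(\partial^*E)\le C\,P(E,X).
\end{equation}

The approximate limits of $v$ are $v^\vee(x):=\inf\{t:\,x\in O_{\{v>t\}}\}$ and $v^\wedge:=-(-v)^\vee$, and $\widetilde v:=(v^\wedge+v^\vee)/2$. All three equal $v$ $\mu$-almost everywhere, and $(v+w)^\vee\le v^\vee+w^\vee$ wherever the terms on the right are finite. For $v\in\BV_{\loc}(\Om)$, the jump set $S_v:=\{v^\wedge<v^\vee\}$ has $\sigma$-finite $\cH$-measure by the coarea formula and \eqref{eq:bdry}.

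Let $\delta$ be a Radon measure on $\Om$. We say that \emph{$u_i\to u$ with defect at most $\delta$} if $u_i,u\in\BV_{\loc}(\Om)$, $u_i\to u$ in $L^1_{\loc}(\Om)$, and
\[
\limsup_{i\to\infty}\Vert Du_i\Vert(F)\le\Vert Du\Vert(F)+\delta(F)\qquad\text{for every compact }F\subset\Om.
\]
Strict convergence in $\BV(\Om)$ gives this with $\delta=0$, by lower semicontinuity in $\Om\setminus F$. Any sequence that is bounded in $\BV(U)$ for all open $U\Subset\Om$ has a subsequence that converges in $L^1_{\loc}(\Om)$ to some $u$ \cite[Theorem 3.7]{M} and whose variation measures converge weakly* to some $\nu\ge\Vert Du\Vert$. This subsequence has defect at most $\nu-\Vert Du\Vert$.

We quote two theorems. The first is a consequence of \cite[Theorem 1.1]{LaSh}, localized by cutoff functions, and of the fact that sets of small $1$-capacity have small $\cH_1$-content \cite{HaKi}.

\begin{theorem}\label{thm:usc}
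If $v\in\BV_{\loc}(\Om)$ and $\eps>0$, there is an open set $G$ with $\cH_1(G)<\eps$ such that $v^\vee|_{\Om\setminus G}$ is real-valued and upper semicontinuous.
\end{theorem}

\begin{theorem}[{\cite{Ko}}]\label{thm:Komlos}
If $\nu$ is a finite measure, every bounded sequence in $L^1(\nu)$ has a subsequence all of whose subsequences converge in Ces\`aro mean $\nu$-almost everywhere to the same function in $L^1(\nu)$.
\end{theorem}

The next three lemmas are standard, and we prove them in the form needed here. The upper density of a Radon measure $\nu$ on $\Om$ is the Borel function
\[
\Theta_\nu(x):=\limsup_{r\to0}\,r\,\frac{\nu(B(x,r))}{\mu(B(x,r))}.
\]

\begin{lemma}\label{lem:density}
{\rm(a)} For Borel sets $A\subset\Om$ we have $\int_A\Theta_\nu\,d\cH\le C\nu(A)$. Thus $\Theta_\nu$ is finite $\cH$-almost everywhere, and $\{\Theta_\nu>0\}$ has $\sigma$-finite $\cH$-measure.

{\rm(b)} For $a>0$, the set $\{\Theta_\nu<a\}$ is covered by countably many compact sets $K\subset\Om$, for each of which there is $R>0$ such that
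\begin{equation}\label{eq:Frostman}
\nu(K\cap A)\le C_d^2a\,\cH_R(A)\qquad\text{for all }A\subset X.
\end{equation}
\end{lemma}

\begin{proof}
If $A\subset\{\Theta_\nu>t\}$ and $U\supset A$ is open, the $5$-covering theorem gives $\cH(A)\le C\nu(U)/t$. Hence $\cH(A)\le C\nu(A)/t$. It follows that $\{\Theta_\nu=\infty\}$ is $\cH$-negligible, and summing over the sets $A\cap\{2^k<\Theta_\nu\le2^{k+1}\}$ gives (a).

For (b), let $K$ consist of the points $x\in Q_j$ such that $\nu(B(x,r))\le a\mu(B(x,r))/r$ for all $r\le1/j$. This set is closed: if $x_k\to x$, apply the inequality to the balls $B(x_k,r-d(x_k,x))\subset B(x,r)$ and use Fatou's lemma. If a ball $B$ of radius $r\le R:=1/(2j)$ contains a point $x\in K$, then $\nu(K\cap B)\le\nu(B(x,2r))\le C_d^2a\mu(B)/r$. This gives \eqref{eq:Frostman}.
\end{proof}

\begin{lemma}\label{lem:boxing}
If $v\in\BV(X)$ and $R>0$, then
\[
\int_X|v|^\vee\,d\cH_R\le C\big(\Vert Dv\Vert(X)+R^{-1}\Vert v\Vert_{L^1(X)}\big).
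\]
\end{lemma}

\begin{proof}
By the coarea formula it is enough to show that
\begin{equation}\label{eq:boxing}
\cH_R(X\setminus O_E)\le C\big(P(E,X)+\mu(E)/R\big).
\end{equation}
The set $\partial^*E$ is handled by \eqref{eq:bdry}. For $x\in I_E$, take the smallest integer $k\ge0$ such that $E$ occupies at least half of the ball with center $x$ and radius $r:=2^{-k}R/(5\lambda)$. Put $s:=r$ if $k=0$, and $s:=2r$ otherwise. Using \eqref{eq:isop} in the second case, we get
\[
\frac{\mu(B(x,s))}{s}\le C\Big(P(E,B(x,\lambda s))+\frac{\mu(E\cap B(x,\lambda s))}{R}\Big).
\]
Now apply the $5$-covering theorem to the balls $B(x,\lambda s)$.
\end{proof}

Multiplying by a Lipschitz cutoff function, we obtain for $v\in\BV_{\loc}(\Om)$, compact $F$ and open $U$ with $F\subset U\Subset\Om$ that
\begin{equation}\label{eq:localboxing}
\int_F|v|^\vee\,d\cH_R\le C_1\Vert Dv\Vert(U)+M\Vert v\Vert_{L^1(U)},
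\end{equation}
where $M$ depends on $F,U,R$ but not on $v$. In particular, $v^\wedge$ and $v^\vee$ are finite $\cH$-almost everywhere.

\begin{lemma}\label{lem:majorant}
{\rm(a)} Let $h\colon X\to[0,\infty]$ with $\int_Xh\,d\cH_R<\infty$, and let $\eps>0$. There is a lower semicontinuous $\varphi\in N^{1,1}(X)$ with $\varphi\ge h$ that vanishes outside the $3R$-neighborhood of $\{h>0\}$ and satisfies
\[
\int_Xg_\varphi\,d\mu+R^{-1}\Vert\varphi\Vert_{L^1(X)}\le C\int_Xh\,d\cH_R+\eps.
\]

{\rm(b)} If $h_j\ge0$ and $\sum_j\int_Xh_j\,d\cH_R<\infty$, then $\sum_jh_j<\infty$ $\cH$-almost everywhere.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, cover $\{h>2^k\}$ by balls that meet this set and realize its $\cH_R$-content up to an error $4^{-|k|}\eps'$. For each such ball $B$, of radius $r$, take a $1/r$-Lipschitz function $\eta_B$ with $\chi_B\le\eta_B\le\chi_{2B}$. Then $\varphi:=\sum_k2^{k+1}\sum_B\eta_B$ has the properties in (a) if $\eps'$ is small enough.

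For (b), let $\Phi$ be the sum of majorants of the $h_j$ given by (a) with $\eps=2^{-j}$. Then $\Phi\in\BV(X)$ is lower semicontinuous, so $\Phi\le\Phi^\vee$, and $\Phi^\vee<\infty$ $\cH$-almost everywhere by Lemma \ref{lem:boxing}.
\end{proof}

\section{The convergence results}

We state the main results first and then prove them. For a Radon measure $\delta$ on $\Om$, put
\[
Z_\delta:=\{x\in\Om:\ \cH(\{x\})=\infty\}\cup\{x\in\Om:\ \cH(\{x\})>0\text{ and }\delta(\{x\})=0\}.
\]
This set is empty when points are $\cH$-negligible. Let $\cI_\delta$ be the family of those subsets of $\Om$ that can be covered by $Z_\delta$, an $\cH$-negligible set, and countably many compact sets $F\subset\Om$ with $\delta(F)=0$. It is closed under taking subsets and countable unions.

\begin{theorem}\label{thm:sets}
Let $u\in\BV_{\loc}(\Om)$, let $\delta$ be a Radon measure on $\Om$, and let $A\subset\Om$ be a Borel set.
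\begin{itemize}
\item[\rm(a)] If $A\in\cI_\delta$, then every sequence $u_i\to u$ with defect at most $\delta$ has a subsequence that satisfies \eqref{eq:conv} for $\cH$-almost every $x\in A$.
\item[\rm(b)] If $A\notin\cI_\delta$, then there is a sequence $u_i\to u$ with defect at most $\delta$ such that, for every subsequence, the set of points of $A$ where \eqref{eq:conv} fails is not in $\cI_\delta$. In particular, this set is not $\cH$-negligible.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:null}
Suppose that $\delta$ is concentrated on an $\cH$-negligible set. Then every sequence $u_i\to u$ with defect at most $\delta$ has a subsequence that satisfies \eqref{eq:conv} $\cH$-almost everywhere in $\Om$. If all points of $\Om$ are $\cH$-negligible, this conclusion is false for every other $\delta$ and every $u\in\BV_{\loc}(\Om)$.
\end{corollary}

\begin{proof}
Let $\delta$ be concentrated on $N$ with $\cH(N)=0$, and take open sets $W_k\supset N$ with $\cH_1(W_k)<1/k$. The compact $\delta$-negligible sets $Q_j\setminus W_k$ cover $\Om\setminus\bigcap_kW_k$, so $\Om\in\cI_\delta$. Conversely, if $Z_\delta=\emptyset$ and $\Om\in\cI_\delta$, then $\delta$ is concentrated on an $\cH$-negligible set. Now apply Theorem \ref{thm:sets}.
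\end{proof}

Given $u_i$ and $u$, define the error
\[
e_i:=\max\{0,\ u_i^\vee-u^\vee,\ u^\wedge-u_i^\wedge\}
\]
outside the $\cH$-negligible set where some approximate limit of $u$ or of one of the $u_i$ is infinite, and put $e_i:=0$ in that set. Outside it, \eqref{eq:conv} is equivalent to $e_i(x)\to0$.

\begin{theorem}\label{thm:Cesaro}
Let $u_i\to u$ with defect at most $\delta$. Then there is a subsequence such that each of its subsequences $(u_{i_k})$ satisfies
\[
\limsup_{m\to\infty}\frac1m\sum_{k=1}^me_{i_k}(x)\le C\,\Theta_\delta(x)\qquad\text{for $\cH$-almost every }x\in\Om.
\]
\end{theorem}

\begin{corollary}\label{cor:Helly}
Let $(u_i)$ be bounded in $\BV(U)$ for every open $U\Subset\Om$. Then there are a subsequence, converging to some $u$ with defect at most some $\delta$, and a Borel function $v\colon\Om\to\R$ such that every further subsequence $(u_{i_k})$ satisfies
\[
\frac1m\sum_{k=1}^m\widetilde u_{i_k}(x)\to v(x)\qquad\text{for $\cH$-almost every }x\in\Om.
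\]
Moreover, $v=\widetilde u$ $\cH$-almost everywhere outside the set $S_u\cup\{\Theta_\delta>0\}$, which has $\sigma$-finite $\cH$-measure, and for all Borel sets $A\subset\Om$,
\[
\int_A\dist\big(v(x),[u^\wedge(x),u^\vee(x)]\big)\,d\cH(x)\le C\delta(A).
\]
\end{corollary}

\begin{proof}
Pass to a subsequence that converges with defect at most some $\delta$ and is as in Theorem \ref{thm:Cesaro}. Outside $\Sigma:=S_u\cup\{\Theta_\delta>0\}$ we have $|\widetilde u_i-\widetilde u|\le e_i$ $\cH$-almost everywhere, so the means converge to $\widetilde u$ there.

The set $\Sigma$ is a countable union of Borel sets of finite $\cH$-measure. Let $\nu$ be the restriction of $\cH$ to one of them. By Lemma \ref{lem:density}, $\nu$ is concentrated on countably many compact sets $K$ satisfying \eqref{eq:Frostman} for some $a$ and $R$. By \eqref{eq:localboxing}, the integrals
\[
\int_K|\widetilde u_i|\,d\nu\le C_d^2a\int_K|u_i|^\vee\,d\cH_R
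\]
are bounded in $i$. Theorem \ref{thm:Komlos} and a diagonal argument now give $v$ on $\Sigma$. Finally, $\dist(\widetilde u_i,[u^\wedge,u^\vee])\le e_i$ and the distance to an interval is convex. Hence $\dist(v,[u^\wedge,u^\vee])\le C\Theta_\delta$ $\cH$-almost everywhere, and Lemma \ref{lem:density}(a) applies.
\end{proof}

We begin the proofs with Sobolev barriers. For closely related approximations from above, see \cite{CDLP} in $\R^n$ and \cite[Section 6]{L2} in metric spaces.

\begin{lemma}\label{lem:barrier}
For $u\in\BV_{\loc}(\Om)$ there are $\varphi_k\in N^{1,1}_{\loc}(\Om)$ such that $\varphi_k>u$ $\mu$-almost everywhere and $\limsup_k\varphi_k^\vee\le u^\vee$ $\cH$-almost everywhere.
\end{lemma}

\begin{proof}
Assume first that $\Om=X$ and that $u$ has compact support. By Lemma \ref{lem:boxing} and dominated convergence, $\int_G|u|^\vee\,d\cH_1\to0$ as $\cH_1(G)\to0$. So for $p\in\N$, Theorem \ref{thm:usc} gives an open set $G_p$ such that $u^\vee|_{X\setminus G_p}$ is real-valued and upper semicontinuous, and
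\[
\int_{G_p}(|u|^\vee+p)\,d\cH_1<2^{-p}.
\]
Lemma \ref{lem:majorant}(a) gives $h_p\ge(|u|^\vee+p)\chi_{G_p}$ with $\Vert h_p\Vert_{N^{1,1}(X)}\le C2^{-p}$. By Lemmas \ref{lem:boxing} and \ref{lem:majorant}(b), $h_p^\vee\to0$ $\cH$-almost everywhere. Also, $\cH$-almost every point lies in only finitely many $G_p$.

The function $\max\{u^\vee,-p\}$ is bounded and upper semicontinuous on $X\setminus G_p$. Hence there are Lipschitz functions $\ell_{p,q}\ge-p$ on $X$ that decrease to it on $X\setminus G_p$ as $q\to\infty$. Then $\ell_{p,q}+h_p\ge u$ $\mu$-almost everywhere in $X$. Define
\[
\varphi_k:=\min_{p,q\le k}\,(\ell_{p,q}+h_p+1/p).
\]
We have $\limsup_k\varphi_k^\vee\le\ell_{p,q}+h_p^\vee+1/p$ for all $p$ and $q$. Let $q\to\infty$ and then $p\to\infty$.

In the general case, take a locally finite Lipschitz partition of unity $(\zeta_m)$ in $\Om$ with compact supports. Take Lipschitz functions $\eta_m$ with compact support in $\Om$ that equal $1$ near the support of $\zeta_m$. If $\varphi_k^m$ are the functions obtained above for $\eta_mu$, then $\varphi_k:=\sum_m\zeta_m\varphi_k^m$ has the required properties.
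\end{proof}

The next proposition involves no subsequence. For strictly convergent sequences, the remainder $w_i$ in it tends to zero locally in the $\BV$ norm.

\begin{proposition}\label{prop:split}
Let $u_i\to u$ with defect at most $\delta$. Then $u_i=v_i+w_i$, where $w_i\to0$ with defect at most $\delta$, and \eqref{eq:conv} holds $\cH$-almost everywhere in $\Om$ with $v_i$ in place of $u_i$.
\end{proposition}

\begin{proof}
Let $\psi,\varphi\in N^{1,1}_{\loc}(\Om)$ with $\psi<u<\varphi$ $\mu$-almost everywhere. For $v\in\BV_{\loc}(\Om)$ put
\[
Wv:=(v-\varphi)_+-(\psi-v)_+,
\]
so that $v-Wv$ is the truncation of $v$ between $\psi$ and $\varphi$. We claim that for open $U\Subset\Om$,
\begin{equation}\label{eq:trunc}
\Vert DWv\Vert(U)+\Vert D(v-Wv)\Vert(U)\le\Vert Dv\Vert(U)+2\int_{U\setminus\{\psi<v<\varphi\}}(g_\varphi+g_\psi)\,d\mu.
\end{equation}
Suppose first that $v$ is locally Lipschitz in $U$. Then $g_{Wv}+g_{v-Wv}$ equals $g_v$ in $\{\psi\le v\le\varphi\}$, is at most $g_v+2g_\varphi$ in $\{v>\varphi\}$, and is at most $g_v+2g_\psi$ in $\{v<\psi\}$. So \eqref{eq:trunc} holds with $\int_Ug_v\,d\mu$ in place of $\Vert Dv\Vert(U)$. For general $v$, take locally Lipschitz functions converging to $v$ in $L^1_{\loc}(U)$ and $\mu$-almost everywhere, whose energies converge to $\Vert Dv\Vert(U)$. Lower semicontinuity on the left and Fatou's lemma on the right give \eqref{eq:trunc}.

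Now take $v=u_i$. Since $\psi<u<\varphi$, we have $|Wu_i|\le|u_i-u|$, and the integral in \eqref{eq:trunc} tends to zero. Also $u_i-Wu_i\to u$ in $L^1(U)$. By lower semicontinuity,
\[
\limsup_{i\to\infty}\Vert DWu_i\Vert(U)\le\Vert Du\Vert(\overline U)+\delta(\overline U)-\Vert Du\Vert(U).
\]
Shrinking $U$ to a compact set $F$, we get $\limsup_i\Vert DWu_i\Vert(F)\le\delta(F)$.

Let $W_k$ be the operator associated with $\psi_k$ and $\varphi_k$, where $\varphi_k$ and $-\psi_k$ are given by Lemma \ref{lem:barrier} for $u$ and $-u$. Consider the countably many finite unions of closed balls in $\Om$ with rational radii and centers in a fixed countable dense set. If $k(i)\to\infty$ slowly enough, then $w_i:=W_{k(i)}u_i$ satisfies $\limsup_i\Vert Dw_i\Vert(F)\le\delta(F)$ for all these sets $F$. By outer regularity of $\delta$, the same holds for all compact $F\subset\Om$. Moreover, $|w_i|\le|u_i-u|$, and $v_i:=u_i-w_i$ lies between $\psi_{k(i)}$ and $\varphi_{k(i)}$.
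\end{proof}

\begin{proposition}\label{prop:key}
Let $u_i\to u$ with defect at most $\delta$. There are upper semicontinuous functions $f_i\colon\Om\to[0,\infty)$ such that $\limsup_i(e_i-f_i)\le0$ $\cH$-almost everywhere and
\begin{equation}\label{eq:key}
\limsup_{i\to\infty}\int_Ff_i\,d\cH_R\le C_1\delta(F)\qquad\text{for all compact }F\subset\Om\text{ and all }R>0.
\end{equation}
\end{proposition}

\begin{proof}
Take $w_i$ from Proposition \ref{prop:split}. Since $u_i^\vee\le v_i^\vee+|w_i|^\vee$ and $u_i^\wedge\ge v_i^\wedge-|w_i|^\vee$, we have $\limsup_i(e_i-|w_i|^\vee)\le0$ $\cH$-almost everywhere. Let $G_i$ be given by Theorem \ref{thm:usc} for $|w_i|$ and $\eps=2^{-i}$. Put $f_i:=|w_i|^\vee$ in $\Om\setminus G_i$ and $f_i:=0$ in $G_i$. This function is upper semicontinuous, and $\cH$-almost every point lies in only finitely many $G_i$. By \eqref{eq:localboxing}, the left side of \eqref{eq:key} is at most $C_1\delta(\overline U)$ whenever $F\subset U\Subset\Om$.
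\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}(a)]
Up to an $\cH$-negligible set, $A$ is covered by $Z_\delta$ and compact $\delta$-negligible sets $F_1\subset F_2\subset\ldots$. By \eqref{eq:key}, choose $i_1<i_2<\ldots$ with $\int_{F_k}f_{i_k}\,d\cH_1<2^{-k}$. By Lemma \ref{lem:majorant}(b), $f_{i_k}\to0$ $\cH$-almost everywhere in $\bigcup_kF_k$. For $x\in Z_\delta$, \eqref{eq:key} with $F=\{x\}$ gives
\[
\limsup_{i\to\infty}f_i(x)\le C_1\frac{\delta(\{x\})}{\cH_R(\{x\})},
\]
and the right side tends to zero as $R\to0$. Thus $e_{i_k}\to0$ $\cH$-almost everywhere in $A$.
\end{proof}

Part (b) is proved in Section \ref{sec:examples}.

\begin{proof}[Proof of Theorem \ref{thm:Cesaro}]
Let $a>0$, let $K$ and $R$ satisfy \eqref{eq:Frostman} with $\nu=\delta$, and put $b:=C_d^2C_1a$. We show that any subsequence of $(f_i)$ has a further subsequence all of whose subsequences satisfy
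\begin{equation}\label{eq:goal}
\limsup_{m\to\infty}\frac1m\sum_{k=1}^mf_{i_k}\le3b\qquad\cH\text{-almost everywhere in }K.
\end{equation}
Property \eqref{eq:goal} is not affected by adding or deleting finitely many terms. So the theorem follows by a diagonal argument over rational $a$ and the sets $K$ of Lemma \ref{lem:density}(b).

\emph{Step 1: choice of the subsequence.} Let $\sigma$ be the restriction of $\delta$ to $K$, and put $h_i:=f_i/b$ and $\Lambda:=1/(C_d^2a)$. Then $\Lambda\sigma\le\cH_R$, so \eqref{eq:key} gives for compact $F\subset K$
\begin{equation}\label{eq:two}
\limsup_{i\to\infty}\int_Fh_i\,d\cH_R\le\Lambda\sigma(F),\qquad
\limsup_{i\to\infty}\int_Fh_i\,d\sigma\le\sigma(F).
\end{equation}
After passing to a subsequence, the limits $p_l:=\lim_i\cH_R(K\cap\{h_i>l\})$ exist for all $l\in\N$. By \eqref{eq:two} and Fatou's lemma, $\sum_lp_l<\infty$.

Given indices $i_1<\ldots<i_m$ with $m\ge0$, define on $K$ the functions $T_0:=Y_0:=0$ and
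\[
q_k:=\min\{h_{i_k},k\},\qquad T_k:=T_{k-1}+q_k,\qquad Y_k:=(Y_{k-1}+q_k-1)_+
\]
for $1\le k\le m$. They are bounded and upper semicontinuous, so the sets
\[
F_k:=\{x\in K:\ T_k(x)\ge2k\},\qquad 0\le k\le m,
\]
are compact. All sufficiently large $i$ satisfy
\begin{align}
\int_KY_m\big(\min\{h_i,m+1\}-1\big)\,d\sigma&\le1,\label{eq:S1}\\
\int_{F_m}h_i\,d\cH_R&\le\Lambda\sigma(F_m)+\frac1{m+1},\label{eq:S2}\\
\cH_R(K\cap\{h_i>l\})&\le p_l+2^{-m},\qquad l=1,\ldots,m+1.\label{eq:S3}
\end{align}
For \eqref{eq:S1}, apply the second inequality in \eqref{eq:two} to the compact sets $\{Y_m\ge t\}$ and integrate in $t>0$. Fatou's lemma applies because $Y_m$ and $\min\{h_i,m+1\}$ are bounded independently of $i$. The other two conditions are immediate.

Choose a subsequence inductively, so that each new index $i$ satisfies \eqref{eq:S1}--\eqref{eq:S3} for each of the finitely many increasing tuples formed from the earlier indices. Let $(i_k)$ be any subsequence of it. Then \eqref{eq:S1}--\eqref{eq:S3} hold with $i=i_{m+1}$ for all $m\ge0$.

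\emph{Step 2: an estimate for $\sigma$.} Put $c_k:=2+\sigma(K)+\int_Kq_k^2\,d\sigma$. By \eqref{eq:S3},
\[
\int_Kq_k^2\,d\sigma\le\sigma(K)+\Lambda^{-1}\sum_{l=1}^{k-1}(2l+1)(p_l+2^{1-k}).
\]
Since $\sum_{k>l}k^{-2}\le1/l$, it follows that $\sum_kc_k/k^2<\infty$. We have
\[
Y_k^2\le Y_{k-1}^2+2Y_{k-1}(q_k-1)+q_k^2+1,
\]
so \eqref{eq:S1} gives $\int_KY_m^2\,d\sigma\le c_1+\ldots+c_m$. In $F_m$ we have $Y_m\ge T_m-m\ge m$. Therefore
\begin{equation}\label{eq:Spitzer}
\sum_{m=1}^\infty\frac{\sigma(F_m)}m\le\sum_{m=1}^\infty\frac1{m^3}\sum_{k=1}^mc_k\le2\sum_{k=1}^\infty\frac{c_k}{k^2}<\infty.
\end{equation}

\emph{Step 3: transfer to $\cH$.} By \eqref{eq:S2} and \eqref{eq:Spitzer},
\[
\sum_{k=1}^\infty\frac1k\int_{F_{k-1}}q_k\,d\cH_R<\infty.
\]
By Lemma \ref{lem:majorant}(b), $\sum_kq_k\chi_{F_{k-1}}/k<\infty$ $\cH$-almost everywhere in $K$. Kronecker's lemma then gives
\begin{equation}\label{eq:Kronecker}
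\frac1m\sum_{k=1}^mq_k\chi_{F_{k-1}}\to0\qquad\cH\text{-almost everywhere in }K.
\end{equation}
On the other hand, at every $x\in K$,
\begin{equation}\label{eq:last}
T_m(x)\le3m+\sum_{k=1}^mq_k(x)\chi_{F_{k-1}}(x).
\end{equation}
This is clear if $x\in F_j$ for all $j<m$. Otherwise let $j<m$ be the largest index with $x\notin F_j$. Then $T_{j+1}(x)\le2j+(j+1)\le3m$, and the remaining terms $q_{j+2}(x),\ldots,q_m(x)$ all occur in the sum in \eqref{eq:last}.

By \eqref{eq:Kronecker} and \eqref{eq:last}, $\limsup_mT_m/m\le3$ $\cH$-almost everywhere in $K$. Finally, $\sum_k\cH_R(K\cap\{h_{i_k}>k\})<\infty$ by \eqref{eq:S3}. So at $\cH$-almost every point of $K$ we have $q_k=h_{i_k}$ for all large $k$, and \eqref{eq:goal} follows.
\end{proof}

For a nondecreasing function $\omega\colon(0,1]\to(0,\infty)$ with $\omega(r)\to0$ as $r\to0$, define $\cH^\omega$ in the same way as $\cH$, with $\omega(r)\mu(B(x,r))/r$ in place of $\mu(B(x,r))/r$. It vanishes on sets of $\sigma$-finite $\cH$-measure.

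\begin{corollary}\label{cor:BL}
Let $u_i\to u$ with defect at most $\delta$.
\begin{itemize}
\item[\rm(a)] Let $\sigma$ be a finite Borel measure on $\Om$ that vanishes on $\cH$-negligible sets and on $\{\Theta_\delta>0\}$. Then a subsequence satisfies \eqref{eq:conv} $\sigma$-almost everywhere.
\item[\rm(b)] For each $\omega$ as above, a subsequence satisfies $\widetilde u_i\to\widetilde u$ $\cH^\omega$-almost everywhere in $\Om$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), Theorem \ref{thm:Cesaro} and dominated convergence give $\liminf_i\int_\Om\min\{e_i,1\}\,d\sigma=0$.

For (b), put $M_k:=C_1\delta(Q_k)+1$ and take $R_k\to0$ with $kM_k\omega(R_k)\le2^{-k}$. By \eqref{eq:key}, choose $i_1<i_2<\ldots$ with $\int_{Q_k}f_{i_k}\,d\cH_{R_k}<M_k$. Then $Q_k\cap\{f_{i_k}>1/k\}$ is covered by balls $B$ of radii $r\le R_k$ with $\sum\omega(r)\mu(B)/r\le2^{-k}$. So $\cH^\omega$-almost every point lies in only finitely many of these sets. Since $\cH^\omega(S_u)=0$, the claim follows.
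\end{proof}

In $\R^n$, part (b) with $\omega(r)=1/\log(e/r)$ gives an exceptional set of dimension at most $n-1$. Part (a) applies to the diffuse part of the variation of any $\BV$ function, because this measure vanishes on sets of $\sigma$-finite $\cH$-measure. These are the two theorems of \cite{BL}, whose hypotheses imply convergence in $L^1_{\loc}(\R^n)$ by \cite[Section 2]{BL}.

\section{Examples}\label{sec:examples}

The results above raise three questions:
\begin{itemize}
\item Can $\Theta_\delta$ be replaced by something essentially smaller in Theorem \ref{thm:Cesaro}?
\item Can convergence be guaranteed in some Borel set outside $\cI_\delta$?
\item Can the means in Corollary \ref{cor:Helly} be avoided by allowing an exceptional set of $\sigma$-finite $\cH$-measure?
\end{itemize}
One construction gives a negative answer to all three. Fix $u\in\BV_{\loc}(\Om)$ and $\delta$. Let $\cB_j$ be the finite family of balls of radius $1/j$ centered at the points of a maximal $1/j$-separated subset of $Q_j$. These balls cover $Q_j$, they satisfy $5B\subset\Om$, and any ball of radius $1/j$ meets at most $C$ of them.

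\begin{lemma}\label{lem:assemble}
For all $j\in\N$ and $B\in\cB_j$, let $h_B\ge0$ vanish outside $B$ and satisfy $\int_Xh_B\,d\cH_{1/j}\le\delta(B)$. Then there are nonnegative lower semicontinuous $w_j\in N^{1,1}(X)$, with $w_j\ge c\,h_B$ for all $B\in\cB_j$, such that $u_j:=u+w_j\to u$ with defect at most $\delta$. The errors of this sequence satisfy $e_j\ge w_j$ $\cH$-almost everywhere in $\Om$. If $\delta$ is finite, then $(w_j)$ is bounded in $\BV(X)$.
\end{lemma}

\begin{proof}
Take majorants $\varphi_B$ of $h_B$ from Lemma \ref{lem:majorant}(a), with $R=1/j$ and with errors $\eps$ that sum to at most $1/j$ over $B\in\cB_j$. Each $\varphi_B$ vanishes outside $4B$. Put $w_j:=c\sum_{B\in\cB_j}\varphi_B$. For compact $F\subset\Om$, only the balls with $5B\cap F\ne\emptyset$ contribute in $F$. By bounded overlap,
\[
\Vert Dw_j\Vert(F)+j\Vert w_j\Vert_{L^1(F)}\le cC\,\delta(\{x\in\Om:\,\dist(x,F)<6/j\})+c/j,
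\]
and the same holds with $F$ replaced by $X$. Choosing $c:=1/C$ gives the claims about convergence and boundedness. Since $w_j$ is lower semicontinuous, $u_j^\vee\ge u^\vee+w_j$ wherever $u^\vee$ is finite.
\end{proof}

\begin{example}
By Lemma \ref{lem:density}(a), we may take $h_B:=\Theta_\delta\chi_B/C$ in Lemma \ref{lem:assemble}. The resulting sequence satisfies $\liminf_je_j\ge c\,\Theta_\delta/C$ $\cH$-almost everywhere in $\Om$. So for every $u$ and every $\delta$, the bound of Theorem \ref{thm:Cesaro} is attained up to a constant factor.
\end{example}

The second question needs two lemmas. The first is the familiar continuity of the $\BV$-capacity along increasing sequences, compare \cite{HaKi}.

\begin{lemma}\label{lem:increasing}
If $A_1\subset A_2\subset\ldots\subset X$, then $\cH_R(\bigcup_kA_k)\le C\sup_k\cH_R(A_k)$.
\end{lemma}

\begin{proof}
Let $J(E):=P(E,X)+\mu(E)/R$, and let $\Gamma(A)$ be the infimum of $J(E)$ over open sets $E\supset A$. Then $\cH_R\le C\Gamma$ by \eqref{eq:boxing}, and $\Gamma\le C\cH_R$ by Lemma \ref{lem:majorant}(a) and the coarea formula. We may assume that $\sup_k\Gamma(A_k)<\infty$. Take open sets $E_k\supset A_k$ with $J(E_k)\le\Gamma(A_k)+2^{-k}\eps$, and put $U_k:=E_1\cup\ldots\cup E_k$. Since $U_{k-1}\cap E_k\supset A_{k-1}$, \eqref{eq:lattice} gives
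\[
J(U_k)\le J(U_{k-1})+\Gamma(A_k)-\Gamma(A_{k-1})+2^{-k}\eps.
\]
Hence $J(U_k)\le\Gamma(A_k)+\eps$. By lower semicontinuity, $J(\bigcup_kU_k)\le\sup_k\Gamma(A_k)+\eps$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $S\subset\Om$ consist of $\cH$-negligible points, and let $R,b>0$. There is $S'\subset S$ with $\cH_R(S')\le C_2b$ such that either $S\setminus S'\in\cI_\delta$, or $\cH_R(S'\setminus Z)\ge b$ for all $Z\in\cI_\delta$.
\end{lemma}

\begin{proof}
Cover $S$ by countably many balls $D_1,D_2,\ldots$ with $\cH_R(D_k)\le b$, and put $S_k:=S\cap(D_1\cup\ldots\cup D_k)$. Let $\kappa_0:=0$ and $\kappa_k:=\inf_{Z\in\cI_\delta}\cH_R(S_k\setminus Z)$. Since $\cI_\delta$ is closed under countable unions, a single set $Z_0\in\cI_\delta$ attains all these infima. Clearly $\kappa_k\le\kappa_{k-1}+b$. If $\kappa_k\ge b$ for some $k$, take the first such $k$ and put $S':=S_k\setminus Z_0$; then $\cH_R(S')<2b$ and the second alternative holds. Otherwise put $S':=S\setminus Z_0$ and apply Lemma \ref{lem:increasing}.
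\end{proof}

The following nested construction borrows ideas from Solecki's theorem on covering analytic sets by closed sets \cite{So} and from the mass transference principle \cite{BV}, though it uses neither result.

\begin{proof}[Proof of Theorem \ref{thm:sets}(b)]
Write $\cI:=\cI_\delta$. Suppose first that some $x\in A\setminus Z_\delta$ has $\cH(\{x\})>0$. Then $t:=\delta(\{x\})/\cH(\{x\})\in(0,\infty)$ and $\{x\}\notin\cI$. Lemma \ref{lem:assemble} with $h_B:=t\chi_{\{x\}\cap B}$ gives $\liminf_je_j(x)\ge ct$, and we are done.

Otherwise, all points of $A$ with positive $\cH$-measure lie in $Z_\delta$. They form a Borel set, because $x\mapsto\cH_1(\{x\})$ is upper semicontinuous. After removing them, we may assume that every point of $A$ is $\cH$-negligible, and we still have $A\notin\cI$.

\emph{Step 1: the sequence.} As a nonempty Borel set, $A$ is the image of a continuous map $\pi\colon\N^\N\to X$, see \cite[Section 13]{Ke}. For a finite sequence $s$ of positive integers, let $A_s$ be the image under $\pi$ of the infinite sequences that begin with $s$. Choose numbers $\beta_s>0$ with $\sum_s\beta_s\le1$.

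For $B\in\cB_j$ with $\delta(B)>0$, let $S_{s,B}\subset A_s\cap B$ be given by Lemma \ref{lem:select} for $S=A_s\cap B$, $R=1/j$ and $b=\beta_s\delta(B)$. If $\delta(B)=0$, put $S_{s,B}:=\emptyset$. Apply Lemma \ref{lem:assemble} with $h_B$ equal to $1/C_2$ in $\bigcup_sS_{s,B}$ and zero elsewhere. The sets
\[
E_j:=\{w_j>c/(2C_2)\}
\]
are open and contain $S_{s,B}$ for all $s$ and all $B\in\cB_j$.

\emph{Step 2: the sets $E_j$ cannot be avoided.} Let $D_l=B(x_l,r_l)$ be balls with $r_l\le1/5$ and $\sum_l\mu(D_l)/r_l<\infty$. Put $\overline D_l:=\{d(\cdot,x_l)\le r_l\}$ and $V:=\bigcup_l\overline D_l$. We claim that for every $s$ and every open $O\subset\Om$,
\begin{equation}\label{eq:claim}
A_s\cap O\setminus V\notin\cI\quad\Longrightarrow\quad A_s\cap O\cap E_j\setminus V\notin\cI\ \text{ for all large }j.
\end{equation}

The points that lie in infinitely many of the balls $5D_l$ form an $\cH$-negligible set. So for some $L$, the intersection of $A_s$ with the $\sigma$-compact set
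\[
O'\setminus\bigcup_{l>L}5D_l,\qquad\text{where }O':=O\setminus\bigcup_{l\le L}\overline D_l,
\]
is not in $\cI$. Hence this $\sigma$-compact set has a compact subset $K$ with $A_s\cap K\notin\cI$. Note that $K\cap V=\emptyset$. Let $K'$ be obtained from $K$ by removing all open sets $W$ with $A_s\cap K\cap W\in\cI$. Countably many such $W$ have the same union, so $A_s\cap K\setminus K'\in\cI$. Thus the compact set $K'$ is not in $\cI$, and so $\delta(K')>0$.

Let $\cB_j'$ consist of the balls in $\cB_j$ that meet $K'$. For large $j$ they cover $K'$ and lie in $O'$. Suppose that $\overline D_l$ meets some $B\in\cB_j'$. Then $l>L$, and for $z\in B\cap K'$ we have $5r_l\le d(z,x_l)<r_l+2/j$, so $r_l<1/(2j)$. Such a ball $\overline D_l$ meets at most $C$ balls of $\cB_j$ and is contained in $2D_l$. Therefore
\[
\sum_{B\in\cB_j'}\cH_{1/j}(V\cap B)\le C\sum_{l:\ r_l<1/(2j)}\frac{\mu(D_l)}{r_l}\to0\qquad\text{as }j\to\infty,
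\]
whereas $\sum_{B\in\cB_j'}\delta(B)\ge\delta(K')>0$. So for every large $j$ there is $B\in\cB_j'$ with
\begin{equation}\label{eq:goodball}
\cH_{1/j}(V\cap B)<\beta_s\delta(B).
\end{equation}
We check that $S_{s,B}\setminus V\notin\cI$. Since $B$ meets $K'$, we have $A_s\cap K\cap B\notin\cI$. In the first alternative of Lemma \ref{lem:select} this gives $S_{s,B}\cap K\notin\cI$, and $K$ is disjoint from $V$. In the second alternative, if $Z:=S_{s,B}\setminus V$ were in $\cI$, then $\cH_{1/j}(S_{s,B}\cap V)\ge\beta_s\delta(B)$, contrary to \eqref{eq:goodball}. Since $S_{s,B}\subset A_s\cap O\cap E_j$, \eqref{eq:claim} follows.

\emph{Step 3: a point of divergence.} Fix a subsequence, and suppose that the points of $A$ where \eqref{eq:conv} fails for it form a set in $\cI$. Cover this set by $Z_\delta$, an $\cH$-negligible set $N$, and compact $\delta$-negligible sets $F_1,F_2,\ldots$. Enlarge $N$ so that $e_j\ge w_j$ in $\Om\setminus N$ for all $j$.

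For $p\in\N$, cover $N$ by a set $V_p$ of the form considered in Step 2 with $\sum_l\mu(D_l)/r_l<1/p$. Since $\cH(\bigcap_pV_p)=0$ and $A\notin\cI$, one of these sets $V=\bigcup_l\overline D_l$ satisfies $A\setminus V\notin\cI$. If there are only finitely many balls, we take the remaining $\overline D_l$ to be empty.

Let $O_0:=\Om$, let $s_0$ be the empty sequence, and let $j_0:=0$. Suppose that $O_{m-1}$ is open and $A_{s_{m-1}}\cap O_{m-1}\setminus V\notin\cI$. By \eqref{eq:claim}, there is an index $j_m>j_{m-1}$ of our subsequence such that the open set
\[
W:=O_{m-1}\cap E_{j_m}\setminus(\overline D_m\cup F_m)
\]
satisfies $A_{s_{m-1}}\cap W\setminus V\notin\cI$; here we used that $\overline D_m\subset V$ and $F_m\in\cI$. Now $W$ is a countable union of open sets compactly contained in $W$, and $A_{s_{m-1}}$ is the union of the sets $A_s$ with $s$ extending $s_{m-1}$ by one term. So there are an open set $O_m\Subset W$ and such an extension $s_m$ with $A_{s_m}\cap O_m\setminus V\notin\cI$. This completes the induction step.

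Let $x\in A$ be the image under $\pi$ of the infinite sequence that extends all $s_m$. By continuity of $\pi$, any points $y_m\in A_{s_m}\cap O_m$ converge to $x$. Hence $x\in\overline{O_m}$ for all $m$. It follows that $x\in E_{j_m}$ and $x\notin\overline D_m\cup F_m$ for all $m$. In particular $x\notin N$, so $e_{j_m}(x)>c/(2C_2)$ for all $m$, and \eqref{eq:conv} fails at $x$. Also $x\notin Z_\delta$, because $\cH(\{x\})=0$. This contradicts the choice of the cover.
\end{proof}

\begin{example}
Let $\Om=X=\R^n$ with $n\ge2$, let $u=0$, and let $\delta$ be the Lebesgue measure restricted to the unit ball. Then $\Om\notin\cI_\delta$. By inner regularity, a set of $\sigma$-finite $\cH$-measure is covered by an $\cH$-negligible set and countably many compact sets of finite $\cH$-measure, so it belongs to $\cI_\delta$. The proof of Theorem \ref{thm:sets}(b) thus gives nonnegative functions $u_i\to0$, bounded in $\BV(\R^n)$, such that along \emph{every} subsequence, $\widetilde u_i$ fails to converge to $0$ on a set of non-$\sigma$-finite $\cH$-measure. This answers the third question, and complements the discussion of the exceptional set in \cite{BL}. On the other hand, $\Theta_\delta\equiv0$, so the Ces\`aro means of a suitable subsequence converge to $0$ $\cH$-almost everywhere.

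Along a subsequence with $\sum_i\Vert u_i\Vert_{L^1_{\vphantom{1}}(Q_i)}<\infty$, the set where \eqref{eq:conv} fails is a Borel set of Lebesgue measure zero that is not in $\cI_\delta$. So the condition $\delta(A)=0$ does not suffice in Theorem \ref{thm:sets}(a), and compactness is essential in the definition of $\cI_\delta$.
\end{example}

\begin{example}
In $X=\R$ every point has $\cH$-measure $2$. Hence $\cI_\delta$ consists of the sets that contain no atom of $\delta$. Theorem \ref{thm:sets}(a) gives \eqref{eq:conv} outside the countable set of atoms, in agreement with Helly's theorem. Taking $\delta$ to be the Lebesgue measure shows that $Z_\delta$ cannot be omitted from the definition of $\cI_\delta$, and that the last statement of Corollary \ref{cor:null} needs its assumption on points.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

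\bibitem{BL} L. Beck and P. Lahti, \emph{A note on the weak* and pointwise convergence of BV functions}, Nonlinear Anal. 225 (2022), 113028.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) 164 (2006), 971--992.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

\bibitem{CDLP} M. Carriero, G. Dal Maso, A. Leaci, and E. Pascali, \emph{Relaxation of the non-parametric Plateau problem with an obstacle}, J. Math. Pures Appl. (9) 67 (1988), 359--396.

\bibitem{FS} E. Ficola and T. Schmidt, \emph{Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data}, arXiv:2404.07631.

\bibitem{HaKi} H. Hakkarainen and J. Kinnunen, \emph{The BV-capacity in metric spaces}, Manuscripta Math. 132 (2010), 51--73.

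\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen, \emph{Lebesgue points and capacities via the boxing inequality in metric spaces}, Indiana Univ. Math. J. 57 (2008), 401--430.

\bibitem{Ko} J. Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{L1} P. Lahti, \emph{Strict and pointwise convergence of BV functions in metric spaces}, J. Math. Anal. Appl. 455 (2017), 1005--1021; arXiv:1612.06447.

\bibitem{L2} P. Lahti, \emph{Capacities and 1-strict subsets in metric spaces}, arXiv:1903.04358.

\bibitem{LaSh} P. Lahti and N. Shanmugalingam, \emph{Fine properties and a notion of quasicontinuity for BV functions on metric spaces}, J. Math. Pures Appl. (9) 107 (2017), 150--182.

\bibitem{M} M. Miranda, Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. (9) 82 (2003), 975--1004.

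\bibitem{Sc} T. Schmidt, \emph{Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data}, arXiv:2302.13396.

\bibitem{So} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic 59 (1994), 1022--1031.

\end{thebibliography}

\end{document}
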